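\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand{\Ric}{{\hbox{\it ric}}}
\newcommand{\vr}{\varrho}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}
\title[Complete para-K\"ahler Einstein metrics]{Complete para-K\"ahler Einstein metrics on cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two complementary Lagrangian foliations of a symplectic manifold determine a metric of neutral signature, called a para-K\"ahler metric. The homogeneous para-K\"ahler Einstein manifolds described by Alekseevsky, Medori and Tomassini are, up to covering, cotangent bundles of real flag manifolds.\\
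We prove that the cotangent bundle of every closed manifold carries geodesically complete para-K\"ahler Einstein metrics with any given non-zero scalar curvature. Their K\"ahler form is the standard symplectic form and one of the two foliations is the vertical one. The metrics are obtained by solving a free boundary problem for an ultrahyperbolic Monge-Amp\`ere equation, with no assumption of symmetry.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n$ with two complementary integrable Lagrangian distributions $T^\pm$. Denote by $K$ the field of endomorphisms which equals $\pm1$ on $T^\pm$. Then $g=\omega\circ K$ is a metric of signature $(n,n)$ for which $K$ is parallel, and the pair $(g,K)$ is a {\bf para-K\"ahler structure}. It is a {\bf para-K\"ahler Einstein structure} if $\Ric=\lambda g$ for a constant $\lambda$.

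If $\lambda\neq0$, the form $\omega$ is exact and $M$ cannot be closed. So the global existence problem for such structures is a problem about complete metrics on open manifolds. The leaves of a Lagrangian foliation carry natural flat affine connections. By a {\bf complete Lagrangian fibration} we mean a fibre bundle $\pi:(M,\omega)\to Q$ whose fibres are Lagrangian and affinely isomorphic to $\R^n$. The problem studied here is to decide which complete Lagrangian fibrations over closed manifolds occur as one of the foliations of a complete para-K\"ahler Einstein manifold.

D.V. Alekseevsky, C. Medori and A. Tomassini \cite{AMT} found all invariant para-K\"ahler Einstein structures with $\lambda\ne0$ on homogeneous manifolds of semisimple Lie groups. In their examples the base $Q$ is a real flag manifold or a covering of one, and the Einstein equation is solved by a computation with roots. For a general base no group is available. The equation is then a Monge-Amp\`ere equation whose linearization has signature $(n,n)$, and the a priori estimates used in K\"ahler geometry do not apply to it. We show that nevertheless the exactness of $\omega$ is the only obstruction.\smallskip

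The paper is organized in the following way.\newline
Earlier work, and the sources of the tools which we use, are discussed in section 2. In section 3 we write the Einstein equation on a neighbourhood of the diagonal of $Q\times Q$. We also prove a criterion for geodesic completeness which is stable under small perturbations. In section 4 we check this criterion for the solution on $\R^n\times\R^n$ which is invariant under Euclidean motions. A closed Riemannian manifold looks Euclidean after a large dilation, and our metrics are perturbations of this model.\\
The perturbation is constructed in two steps. In section 5 we solve the equation on an imaginary tube around $Q$, where it is elliptic. We show that the solution continues holomorphically along very large complex translations and rotations. In section 6 we use this continuation to solve a Cauchy problem on the real manifold $Q\times Q$, from a neighbourhood of the diagonal up to a hypersurface where the potential blows up. This hypersurface is not prescribed, but is found together with the solution.\\
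In the last section we put the pieces together and obtain the following result.

\begin{thm}\label{main}
Let $Q$ be a closed connected manifold of dimension $n\geq1$ and let $\lambda\neq0$. Then $T^*Q$ admits a geodesically complete real analytic para-K\"ahler Einstein structure $(g,K)$ with Einstein constant $\lambda$ such that
\begin{enumerate}
\item[i)] the K\"ahler form is the standard symplectic form and $T^-$ is the vertical distribution;
\item[ii)] both foliations are complete Lagrangian fibrations over $Q$.
\end{enumerate}
There are infinitely many pairwise non-isomorphic structures of this kind, and for $n\geq2$ they can be chosen not locally homogeneous.\\
In particular, a complete Lagrangian fibration $(M,\omega)\to Q$ is one of the foliations of a geodesically complete para-K\"ahler Einstein structure with K\"ahler form $\omega$ and Einstein constant $\lambda$ if and only if $\omega$ is exact.
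\end{thm}

\section{A survey on the existence problem.}
\subsection{Homogeneous and local solutions.}
Homogeneous para-K\"ahler manifolds of a semisimple Lie group are coverings of adjoint orbits, by a theorem of Z. Hou, S. Deng, S. Kaneyuki and K. Nishiyama \cite{HDKN}. In \cite{AMT} it is proved that each invariant para-complex structure on such a manifold is compatible with exactly one invariant para-K\"ahler Einstein metric with a given constant $\lambda\neq0$. The corresponding symplectic manifolds cover orbits of hyperbolic elements, and these orbits are cotangent bundles of real flag manifolds, see \cite{MT}. They have no compact forms \cite{BL}.

Many local solutions are known. Four-dimensional ones are studied in \cite{BMN} in connection with $(2,3,5)$-distributions, and in \cite{MS2} in connection with projective equivalence. Toric solutions immersed in para-K\"ahler space forms are considered in \cite{MS1}. We do not know of an earlier existence theorem for complete metrics with $\lambda\ne0$ which requires no local symmetry.

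\subsection{Einstein metrics on cotangent bundles.}
A torsion free connection on $Q$ defines an Einstein metric of non-zero scalar curvature on $T^*Q$, see \cite{CGGV}, \cite{DM}, \cite{CM}. This metric is almost para-K\"ahler. Its second Lagrangian distribution is integrable only when the connection is projectively flat. Hence, among closed simply connected manifolds $Q$, the construction gives a para-K\"ahler structure only for the sphere. The behaviour of these metrics at infinity is described in \cite{DGW}.

\subsection{The K\"ahler case and the analytic tools.}
Equation \eqref{J} below is the para-complex form of an equation of C. Fefferman \cite{F}. In the complex case S.Y. Cheng and S.T. Yau \cite{CY1} solved it on strictly pseudoconvex domains. In particular, thin tubes around $Q$ in its complexification carry complete K\"ahler Einstein metrics, and Theorem \ref{main} is the para-complex counterpart of this fact. The model of section 4 comes from their solution of the real Monge-Amp\`ere equation on a ball \cite{CY2}.

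In section 5 we adapt the method of proving analyticity by inserting parameters into an equation, due to S. Angenent \cite{An} and localized in \cite{EPS}. In section 6 we use the Nirenberg-Nishida approach to the Cauchy-Kovalevskaya theorem \cite{Ni}, \cite{Nis}, with a norm of the type used in \cite{Ca}. The treatment of a blow-up surface through a Fuchsian equation is the subject of \cite{Ki}.

\section{Para-K\"ahler metrics on domains of a Cartesian square.}
\subsection{The Einstein equation.}
Let $\Omega\subset Q\times Q$ be a domain with coordinates $(x,y)$. Let $T^+$ be tangent to the first factor and $T^-$ to the second. Lower indices of a function denote derivatives in $x$, and primed indices denote derivatives in $y$. A function $F$ with invertible matrix $(F_{ij'})$ is the {\bf potential} of the para-K\"ahler structure
$$
g=2F_{ij'}\,dx^idy^j\,,\qquad \omega=F_{ij'}\,dx^i\wedge dy^j\,.
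$$
As in K\"ahler geometry (see \cite[section 5]{AMT}), the only non-zero Christoffel symbols are the $\tilde\Gamma^k_{ij}$ and their primed analogues, and
$$
\tilde\Gamma^k_{ij}F_{kl'}=F_{ijl'}\,,\qquad \Ric_{ij'}=-\partial_i\partial_{j'}\log|\det(F_{kl'})|\,.
$$
Fix a volume density on $Q$. Coordinates on $Q$ are {\bf unimodular} if this density is the Lebesgue one. The points $x,y$ will always be close, and we use the same unimodular chart for both. Then the equation
\begin{equation}\label{MA}
\det(-F_{ij'})=e^{(n+1)F}
\end{equation}
does not depend on the chart, and it implies $\Ric=-(n+1)g$. In terms of $\vr=e^{-F}$ it reads
\begin{equation}\label{J}
J(\vr):=\det\begin{pmatrix}\vr&\vr_{j'}\\ \vr_i&\vr_{ij'}\end{pmatrix}=1\,.
\end{equation}

We recall why cotangent bundles are the only case to consider.
\begin{lemma}\label{exact}
The K\"ahler form of a para-K\"ahler Einstein manifold with $\lambda\neq0$ is exact. A complete Lagrangian fibration $(M,\omega)\to Q$ with exact $\omega$ is isomorphic to $(T^*Q,\omega_{st})\to Q$.
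\end{lemma}
\begin{proof}
The Ricci form is a constant multiple of the curvature of the trivial real line bundle $|\det T^+|$, so it is exact. For the second statement, the Hamiltonian flows of functions on $Q$ make $M$ an affine bundle modelled on $T^*Q$. A section $\sigma$ identifies $M$ with $T^*Q$ and $\omega$ with $\omega_{st}+\pi^*\sigma^*\omega$. The last term is removed by a fibrewise translation, since $\sigma^*\omega$ has a primitive.
\end{proof}

\subsection{A criterion for geodesic completeness.}
The symbols $\tilde\Gamma$ will be unbounded near the boundary of $\Omega$. We replace them by
\begin{equation}\label{GammaP}
\Gamma^k_{ij}=\tilde\Gamma^k_{ij}-\delta^k_iF_j-\delta^k_jF_i\,,\qquad
P_{ij}=F_{ij}+F_iF_j-\tilde\Gamma^k_{ij}F_k\,.
\end{equation}
For fixed $y$, these are a connection and a symmetric tensor in the variable $x$.

\begin{lemma}\label{poly}
If $J(\vr)=1$, then $\Gamma^k_{ij}$ and $P_{ij}$ are universal polynomials in the derivatives of $\vr$ of order at most three.
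\end{lemma}
\begin{proof}
By \eqref{GammaP}, the function $f=\vr$ satisfies $f_{ij}=\Gamma^k_{ij}f_k-P_{ij}f$. By the Leibniz rule so does $f=\vr\,\phi$ whenever $\phi_{ij}=\tilde\Gamma^k_{ij}\phi_k$. This applies to $\vr_{l'}=-\vr F_{l'}$. For given $i,j$ we get $n+1$ linear equations for $(-P_{ij},\Gamma^k_{ij})$, with determinant $J(\vr)=1$.
\end{proof}

Let $h$ be a Riemannian metric on $Q$ with Levi-Civita connection $\Gamma^h$. For $(x,y)\in\Omega$ and a unit vector $e\in T_xQ$ we set
$$
\kappa(e)=h\big((\Gamma-\Gamma^h)(e,e),e\big)\,,\qquad P(e)=P(e,e)\,.
$$
\begin{prop}\label{criterion}
Assume that $\Omega$ and $F$ are invariant under the interchange of $x$ and $y$, and that $F:\Omega\to\R$ is proper. If $\kappa$ and $P$ are bounded and $P-\frac14\kappa^2$ has a positive lower bound, then $g$ is geodesically complete.
\end{prop}
\begin{proof}
Consider a geodesic $(x(\tau),y(\tau))$ on a bounded interval, and put
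$$
\nu=|\dot x|_h\,,\qquad u=F_i\dot x^i\,,\qquad E=F_{ij'}\dot x^i\dot y^j\,.
$$
Here $E$ is constant. We claim that $\nu$ and $u$ are bounded. Since $\ddot x=-\tilde\Gamma(\dot x,\dot x)$, either $\dot x\equiv0$, and the claim is clear, or $\nu>0$ everywhere. In the second case \eqref{GammaP} gives
\begin{equation}\label{riccati}
\dot\nu=-\kappa\nu^2-2u\nu\,,\qquad \dot u=P\nu^2-u^2+E\,,
\end{equation}
where $\kappa$ and $P$ are evaluated on $\dot x/\nu$. By assumption $u^2+\kappa u\nu+P\nu^2\geq c\,(u^2+\nu^2)$ for some $c>0$. So the angle $\vartheta=\arctan(u/\nu)$ satisfies
$$
\dot\vartheta=\nu\,\frac{u^2+\kappa u\nu+P\nu^2+E}{u^2+\nu^2}\geq c\,\nu-\frac{|E|\,\nu}{u^2+\nu^2}\,.
$$
Let $N=1+u^2+\nu^2$. By \eqref{riccati} we have $|\dot N|\leq CN^{3/2}$, hence
$$
\frac{d}{d\tau}\big((1-N^{-1})\,\vartheta\big)\geq c\,\nu-C\,.
$$
As $\vartheta$ is bounded, $\int\nu\,d\tau$ is finite. Again by \eqref{riccati},
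$$
\frac{d}{d\tau}\log\frac N\nu=\kappa\nu+\frac{2(P-1)u\nu^2+2(E+1)u-2\kappa\nu^3}{N}\,,
$$
and the right-hand side has absolute value at most $C(1+\nu)$. Therefore $N/\nu$ is bounded, which proves the claim.

By symmetry $|\dot y|_h$ and $F_{j'}\dot y^j$ are bounded too. Thus $dF/d\tau$ is bounded, and the geodesic stays in a compact subset of $T\Omega$. So it can be extended.
\end{proof}

\section{The Euclidean model.}
In sections 4, 5 and 6 we assume that $n\geq2$. Let $Q=\R^n$, $\xi=x-y$ and $s=|\xi|$. For $F_0=\varphi(s)$, equation \eqref{MA} becomes
\begin{equation}\label{ode}
\varphi''\,(\varphi'/s)^{n-1}=e^{(n+1)\varphi}\,.
\end{equation}
We take the solution defined by
$$
\varphi(0)=0\,,\qquad\varphi'(s)=s\Big(n\int_0^1\tau^{n-1}e^{(n+1)\varphi(\tau s)}d\tau\Big)^{1/n}\,.
$$
By the contraction principle it is an even holomorphic function in a disc $|s|<\delta_0$, with $\varphi''(0)=1$. Let $[0,a)$ be its maximal real interval of existence. There $\varphi''>0$, and if $a$ is finite then $\varphi\to\infty$ as $s\to a$. We put
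$$
\alpha=s\varphi'\,,\qquad\beta=\frac{s\varphi''}{\varphi'}\,,\qquad k=\frac\alpha\beta\,,\qquad b=n(\alpha-\beta+1)\,.
$$
\begin{lemma}\label{odelemma}
On $(0,a)$ we have $\beta>1$ and $0<b<k<1$, and $k$ is increasing. The number $a$ is finite.
\end{lemma}
\begin{proof}
Logarithmic differentiation of \eqref{ode} gives $s\beta'=\beta(\alpha+b)$. Also $s\alpha'=\alpha(1+\beta)$. Hence
\begin{equation}\label{system}
sb'=n\beta(k-b)\,,\qquad sk'=k\Big(2-\frac{n+1}{n}\,b\Big)\,,\qquad 1-k=\frac{1-b/n}{\beta}\,.
\end{equation}
As $s\to0$ we have $\beta\to1$, $b\to0$ and $k\sim s^2$. Integrating the first equation, we see that $b(s)$ is an average of the values of $k$ on $(0,s)$ with a positive weight. So $b>0$, and then $\beta>1$. If $k<1$ on $(0,s)$, then $b(s)<1$, and the last identity gives $k(s)<1$. Hence $k<1$ and $b<1$ everywhere. By the second equation $k$ increases, so $b<k$.

Finally, $\beta>1$ and \eqref{ode} give $\varphi''\geq e^{\varphi}$, so $\varphi$ blows up at a finite value of $s$.
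\end{proof}

\begin{prop}\label{model}
For the potential $F_0$ and the Euclidean metric $h$, the function $P-\frac14\kappa^2$ has a positive lower bound on $\{|x-y|<a\}$.
\end{prop}
\begin{proof}
Let $e_0=\xi/s$ and let $e_1$ be a unit vector orthogonal to $e_0$. The Hessian $D^2F_0$ in the variable $\xi$ has the eigenvalue $\varphi''$ on $e_0$ and $\varphi'/s$ on $e_1$. Since $\tilde\Gamma=(D^2F_0)^{-1}D^3F_0$, we have
\begin{gather*}
s\tilde\Gamma(e_0,e_0)=\big(2\alpha+\tfrac{n-1}{n}b\big)e_0\,,\qquad
s\tilde\Gamma(e_0,e_1)=(\beta-1)e_1\,,\\
s\tilde\Gamma(e_1,e_1)=(1-\beta^{-1})e_0\,.
\end{gather*}
Therefore
\begin{equation}\label{modelGamma}
s\Gamma(e_0,e_0)=\tfrac{n-1}{n}\,b\,e_0\,,\quad s\Gamma(e_0,e_1)=-\tfrac bn\,e_1\,,\quad s\Gamma(e_1,e_1)=(1-\beta^{-1})e_0\,.
\end{equation}
For a unit vector $e=c_0e_0+c_1e_1$ we obtain
\begin{equation}\label{modelP}
\begin{split}
s\,\kappa(e)&=c_0^3\,\tfrac{n-1}{n}\,b+c_0c_1^2\big(1-\beta^{-1}-\tfrac{2b}{n}\big)\,,\\
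s^2P(e)&=c_0^2\,\alpha(1-b)+c_1^2\,k\,.
\end{split}
\end{equation}
The numbers $b$, $2b/n$ and $1-\beta^{-1}=k-b/(n\beta)$ lie in $[0,k]$, so $|s\kappa|\leq k<1$. Moreover
$$
\alpha(1-b)\geq\alpha(1-k)=k(1-b/n)\geq k/2\,,
$$
so $s^2P\geq k/2$. Hence $P-\frac14\kappa^2\geq k/(4s^2)$. This has a positive lower bound, since $k\sim s^2$ at the origin, $k$ increases and $a$ is finite.
\end{proof}

Write $s=R_0(\vr)$ for the inverse of the function $\vr=e^{-\varphi(s)}$, and put $W_0=-R_0'=1/(\vr\varphi')$. By \eqref{ode},
\begin{equation}\label{mu}
\mu:=W_0^{n+1}R_0^{n-1}=1/k>1\,.
\end{equation}
So $R_0$, $W_0$ and $\mu$ lie between positive constants on each interval $0<\vr\leq\vr_*$ with $\vr_*<1$.

\section{Solutions near the diagonal.}
\subsection{Rescaled charts.}
Let $Q$ be closed. We fix a real analytic structure and a real analytic Riemannian metric $h$ on $Q$, see \cite{Gr}. For small $r>0$ we consider \eqref{MA} for the volume density of $h_r=r^{-2}h$.

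Cover $Q$ by finitely many analytic charts which are unimodular for $h$ and carry analytic orthonormal frames. By affine changes of coordinates we get, for each $q\in Q$, such a chart centred at $q$ in which the frame at $q$ is the standard basis. In these charts the metric and the frame extend holomorphically to a ball of fixed radius, with uniform bounds. Dividing the coordinates by $r$ we obtain the {\bf rescaled chart} at $q$. It is unimodular for $h_r$, and in it $h_r$ tends to the Euclidean metric on compact subsets of $\C^n$.

{\it From now on all limits are taken as $r\to0$ and are uniform in $q$.}

A rescaled chart and its frame give coordinates $(m,\xi)$ on $TQ$. In these coordinates the map
$$
\Theta_r:TQ\to Q\times Q\,,\qquad \Theta_r(q,\xi)=\big(\exp_q(r\xi/2),\exp_q(-r\xi/2)\big)\,,
$$
tends to $(m+\xi/2,\,m-\xi/2)$ on compact subsets of $\C^{2n}$. The function $F_0=\varphi(|\xi|)$ is defined near the zero section of $TQ$. In coordinates it extends holomorphically to
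$$
\cD=\{\xi\in\C^n\,\,\vert\,\,|\xi\cdot\xi|<\delta_0^2\}\,,
$$
where the dot is the complex bilinear product.

We look for a potential with $F\circ\Theta_r=F_0+w$. The difference of the two sides of \eqref{MA} is then a second order differential operator $\cE_r(w)$. As a function of $(m,\xi)$ and of the $2$-jet of $w$, it is holomorphic on any given compact subset of $\C^n\times\cD\times\{2\hbox{-jets}\}$ for small $r$. On such subsets it converges to the operator $\cE$ of the Euclidean case.

The operator $\cE$ satisfies $\cE(0)=0$. It is invariant under the {\bf complex Euclidean group}
$$
G=SO(n,\C)\ltimes\C^n\,,\qquad (O,z)\cdot(m,\xi)=(Om+z,\,O\xi)\,.
$$
The symmetric part of $-\partial_{x^i}\partial_{y^j}$ is $\partial_{\xi^i}\partial_{\xi^j}-\frac14\partial_{m^i}\partial_{m^j}$. So $\cE$ becomes elliptic when $m$ is real and $\xi$ is imaginary.

\subsection{The Dirichlet problem on an imaginary tube.}
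For $\delta<\delta_0/2$ we set
\begin{align*}
Z&=\{(m,i\eta)\,\,\vert\,\,m,\eta\in\R^n,\ |\eta|\leq\delta\}\,,\\
Z_Q&=\{(q,i\eta)\,\,\vert\,\,\eta\in T_qQ,\ |\eta|_h\leq\delta\}\,.
\end{align*}
With $\partial_\xi=-i\partial_\eta$, the operators $\cE$ and $\cE_r$ act on complex valued functions on $Z$ and $Z_Q$. The linearization of $\cE$ at $0$ is $-e^{(n+1)F_0}L$, where
$$
L=a^{jk}(\eta)\big(\partial_{\eta^j}\partial_{\eta^k}+\tfrac14\partial_{m^j}\partial_{m^k}\big)+n+1
$$
and $(a^{jk})$ is the inverse of the real matrix $D^2F_0(i\eta)$. We define $L_r$ on $Z_Q$ by the same formula, with the second horizontal covariant derivatives for $h_r$ in place of the derivatives in $m$. In rescaled charts $L_r\to L$.

We fix $\delta$ so small that the eigenvalues of $(a^{jk})$ lie in $[\frac12,2]$ and $2(n+2)\delta^2\leq1$. On $Z$ we use the usual bounded H\"older spaces. A H\"older norm on $Z_Q$ is the supremum of the norms over the sets $|m|\leq1$ of the rescaled charts. The space $C^{2,1/2}_0$ consists of functions which vanish for $|\eta|=\delta$.

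\begin{lemma}\label{linear}
The operators $L$ and $L_r$ are isomorphisms $C_0^{2,1/2}\to C^{0,1/2}$, with inverses bounded independently of small $r$.
\end{lemma}
\begin{proof}
The positive function $\phi=2\delta^2-|\eta|^2$ satisfies $L\phi=L_r\phi\leq-1$. On $Z$ we also have $L(\phi\sum_j\cosh m^j)\leq0$, which takes care of infinity. The maximum principle gives $\sup|w|\leq2\delta^2\sup|Lw|$ for real $w\in C_0^{2,1/2}$, and the same for $L_r$. The local Schauder estimates \cite[Chapter 6]{GT} are uniform in $r$, and give the required bounds. On $Z_Q$ surjectivity follows from the Fredholm alternative. On $Z$ it follows by approximating the right-hand side locally by functions periodic in $m$.
\end{proof}

We shall use the contraction principle in the following form. Let $\cG$ be a bounded holomorphic map from the unit ball of a Banach space to a Banach space, with invertible $d\cG(0)$. If $\cG(0)$ is small enough, then $\cG$ has exactly one zero in a ball of radius $c$, and this zero has norm at most $C\|\cG(0)\|$. All the constants depend only on bounds for $\cG$ and $d\cG(0)^{-1}$. The zero depends holomorphically on holomorphic parameters.

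\begin{cor}\label{dirichlet}
For small $r$ there is a solution $w_r\in C^{2,1/2}_0(Z_Q)$ of $\cE_r(w_r)=0$ with $\|w_r\|\to0$. It satisfies
$w_r(q,-\xi)=w_r(q,\xi)=\overline{w_r(q,\bar\xi)}$.
\end{cor}
\begin{proof}
We have $\cE_r(0)\to0$ and $d\cE_r(0)+e^{(n+1)F_0}L_r\to0$ in norm, so the principle applies. The symmetries follow from uniqueness, since \eqref{MA} is invariant under the interchange of $x,y$ and under complex conjugation.
\end{proof}

\subsection{Continuation along the complex Euclidean group.}
Elliptic regularity extends $w_r$ to a small complex neighbourhood of the zero section. We need much more. The reason why more is true is that a large element of $G$ can be cut off so slowly that the resulting map is everywhere close to a symmetry of $\cE$.

\begin{lemma}\label{parameters}
There is $\delta_1\in(0,\delta)$ with the following property. For any $S>0$ and sufficiently small $r$, the function
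$$
(z,X,\zeta)\mapsto w_r(z,e^X\zeta)\,,\qquad z\in\R^n,\quad X\in\mathfrak{so}(n),\quad\zeta\in i\R^n,
$$
written in a rescaled chart, extends holomorphically to the complex domain $|z|<S$, $|X|<S$, $|\zeta|<\delta_1$. The extension tends to zero uniformly.
\end{lemma}
\begin{proof}
Let $\chi_0\in C_c^\infty(\R)$ with $\chi_0(0)=1$. For $0<\epsilon<1$ put $\chi(m)=\chi_0(\epsilon\log(1+|m|^2))$. Then
\begin{equation}\label{slow}
(1+|m|)\,|\nabla^j\chi|\leq C_j\epsilon\,,\qquad j\geq1\,,
\end{equation}
and $\chi$ is supported in an open ball $|m|<m_\epsilon$, with $m_\epsilon>1$. Fix a smooth function $\chi_1$ with $\chi_1(0,0)=1$, supported in the interior of $Z\cap\{|m|\leq1\}$. For a complex parameter $p=(z,X,\zeta)$ in our domain we define
$$
\psi_p:Z\to\C^n\times\cD\,,\qquad\psi_p(m,\xi)=\big(e^{\chi X}m+\chi z,\ e^{\chi X}(\xi+\chi_1\zeta)\big)\,.
$$
Given $m_0\in\R^n$, let $\gamma=(e^{\chi(m_0)X},\chi(m_0)z)\in G$. By \eqref{slow}, on the set $|m-m_0|\leq1$,
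\begin{equation}\label{close}
\|\gamma^{-1}\psi_p-\mathrm{id}\|_{C^3}\leq C_S\,\epsilon+C\delta_1\,,
\end{equation}
where $C$ does not depend on $S$, and neither constant depends on $m_0$ or $\epsilon$.

When the right-hand side is small, the Jacobian matrix of $\psi_p$ is invertible. The chain rule then defines an operator $\psi_p^*\cE$ on $Z$, which depends holomorphically on $p$ and vanishes on the zero function. Since $\cE$ is $G$-invariant, $\psi_p^*\cE=(\gamma^{-1}\psi_p)^*\cE$. Hence, as a map from the unit ball of $C_0^{2,1/2}(Z)$ to $C^{0,1/2}(Z)$, it differs from $\cE$ by at most a fixed multiple of the right-hand side of \eqref{close}. We choose first $\delta_1$, independently of $S$, and then $\epsilon$, so that by Lemma \ref{linear} the differentials of the $\psi_p^*\cE$ at $0$ have uniformly bounded inverses.

Let $\chi_2(m)$ be a compactly supported smooth function equal to $1$ for $|m|\leq m_\epsilon+1$. Put
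$$
\cG_{r,p}=\psi_p^*\cE+\chi_2\,\psi_p^*(\cE_r-\cE)\,,\qquad v_r=\chi_2w_r\,,\qquad f_r=\cG_{r,0}(v_r)\,.
$$
Then $f_r$ vanishes for $|m|\leq m_\epsilon$, and $f_r\to0$. Also $\cG_{r,p}-\psi_p^*\cE\to0$ uniformly in $p$, because the sets $\psi_p(Z\cap\mathrm{supp}\,\chi_2)$ lie in a compact subset of $\C^n\times\cD$. So the equation $\cG_{r,p}(v)=f_r$ has a unique small solution $v_{r,p}$. It is holomorphic in $p$ and tends to zero uniformly.

Suppose that $z,X$ are real and $\zeta$ is imaginary. Then $\psi_p$ is a diffeomorphism of $Z$ which is the identity for $|m|\geq m_\epsilon$. So $v_r\circ\psi_p$ solves the same equation, and for small $r$ it coincides with $v_{r,p}$. Since $\psi_p(0,0)=(z,e^X\zeta)$, the function $p\mapsto v_{r,p}(0,0)$ is the required extension.
\end{proof}

Let $\Sigma=\{\theta\in\C^n\,\vert\,\theta\cdot\theta=1\}$ be the complex sphere. We put $s_*=\delta_1/2$ and
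$$
\cU=\{(x,x+s\theta)\,\,\vert\,\,x\in\C^n,\ \theta\in\Sigma,\ s\in\C,\ |s-s_*|<s_*/2\}\,.
$$
\begin{prop}\label{inner}
For small $r$, equation \eqref{MA} has a real analytic solution $F_r$ on the set of pairs of points at $h_r$-distance less than $\delta_1$, with $F_r(x,y)=F_r(y,x)$. In rescaled charts $F_r\to F_0$ in $C^\infty$ on compact subsets of $\{|x-y|<\delta_1\}$. Moreover, $F_r$ continues holomorphically to any given compact subset of $\cU$ for small $r$, and $F_r\to F_0$ there.
\end{prop}
\begin{proof}
Denote the extension of Lemma \ref{parameters} by $\hat w_r(z,X,\zeta)$. With $X=0$ it continues $w_r$ to all complex $\xi$ with $|\xi|<\delta_1$. The continuations in different charts agree, they solve $\cE_r(w_r)=0$, and by Corollary \ref{dirichlet} they are even and are real at real points. We set $F_r=(F_0+w_r)\circ\Theta_r^{-1}$.

For $\theta\in S^{n-1}$ and a real vector $v\perp\theta$ let $X=i(v\theta^t-\theta v^t)$. The map
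$$
(\theta,v)\mapsto e^X\theta=\cosh|v|\,\theta+i\,\frac{\sinh|v|}{|v|}\,v
$$
is a real analytic diffeomorphism $TS^{n-1}\to\Sigma$. Therefore
$$
(z,s,e^X\theta)\mapsto\hat w_r(z,X,s\theta)\,,\qquad |s|<\delta_1\,,
$$
is a well defined real analytic function on a connected open subset of $\C^n\times\C\times\Sigma$. For small $v$ it equals $w_r(z,se^X\theta)$, which is holomorphic. So it is holomorphic everywhere. Since $S$ is arbitrary and $\Theta_r$ converges on compact sets, the last statement follows.
\end{proof}

\section{Continuation up to the free boundary.}
In this section we work in a rescaled chart, where $\vr=e^{-F_r}$ solves \eqref{J}.

\subsection{The equation for the level sets.}
Write $y=x+s\theta$. We take $\vr$ as an independent variable and describe its level sets by $s=R(\vr,x,\theta)$. Let
$$
W=-R_\vr=e^\ell\,,\qquad \sigma=R(\vr,x,\theta)-s\,.
$$
For fixed $\vr$, we regard $\sigma$ and $\ell$ as functions of $(x,y)$. We write $\sigma_x,\ell_x$ for columns of derivatives in $x$, and $\sigma_y,\ell_y$ for rows of derivatives in $y$. They are evaluated at $s=R$. Put
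$$
\Lambda=\det\begin{pmatrix}0&\sigma_y\\ \sigma_x&\sigma_{xy}\end{pmatrix}\,,\qquad B=\sigma_{xy}-\ell_x\sigma_y-\sigma_x\ell_y\,.
$$
\begin{lemma}
Where $\Lambda\neq0$, equation \eqref{J} is equivalent to
\begin{equation}\label{fuchs}
R_\vr=-e^\ell\,,\qquad \vr\,\ell_\vr=\frac{e^{(n+1)\ell}}{\Lambda}-1-\vr\,\frac{e^\ell\det B}{\Lambda}\,.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating the identity $\sigma(\vr(x,y),x,y)=0$ twice, we get
$$
W\vr_x=\sigma_x\,,\qquad W\vr_y=\sigma_y\,,\qquad W\vr_{xy}=B-W^{-1}\ell_\vr\,\sigma_x\sigma_y\,.
$$
The determinant $\Lambda$ is unchanged if $\sigma_{xy}$ is replaced by $B-c\,\sigma_x\sigma_y$, for any $c$. Also $\det(B-c\,\sigma_x\sigma_y)=\det B+c\Lambda$. Hence
$W^{n+1}J(\vr)=\Lambda+W\vr\det B+\vr\,\ell_\vr\Lambda$.
\end{proof}

We identify functions of $(x,\theta)$ with right $SO(n-1)$-invariant functions of $\gamma=(O,x)\in G$, where $\theta$ is the last column of $O$. Let $D=(D_j)$ be a basis of left-invariant vector fields on the real Euclidean group, extended holomorphically to $G$.

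The determinants can be computed in the frame $O$. By invariance, $\Lambda$ and $\det B$ are then polynomials with constant coefficients in $1/R$, $DR$, $D^2R$ and $D\ell$. The first does not contain $D\ell$, and the second has degree at most two in $D\ell$. For the model $\sigma_x=\theta$, $\sigma_y=-\theta^t$ and $\sigma_{xy}=(1-\theta\theta^t)/s$. So, with $\ell_0=\log W_0$,
\begin{equation}\label{modelvalues}
\Lambda=R_0^{1-n}\,,\qquad\det B=0\,,\qquad\vr\,\ell_0'=\mu-1\,.
\end{equation}

Let $\vr_*=e^{-\varphi(s_*)}$. By Proposition \ref{inner} and the implicit function theorem, the functions $R$ and $\ell$ associated with $F_r$ are defined for $\vr$ near $\vr_*$ and $\gamma$ in any given compact subset of $G$. They are holomorphic and tend to $R_0$ and $\ell_0$.

\subsection{The singular Cauchy problem.}
Choose a left-invariant Hermitian metric on $G$ which is also invariant under complex conjugation and right translations by $SO(n)$. We may assume that the $D_j$ are unit fields. Let $|\gamma|$ be the distance from $\gamma$ to $SO(n)$. Then the sets $|\gamma|\leq S$ are compact, and $|\gamma\exp(\zeta D_j)|\leq|\gamma|+|\zeta|$ for $\zeta\in\C$.

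\begin{prop}\label{cauchy}
Let $S_0>0$. For small $r$, the functions $R$ and $\ell$ continue to a real analytic solution of \eqref{fuchs} on the set $0<\vr\leq\vr_*$, $|\gamma|<S_0$. This solution is holomorphic in $\gamma$, real at real points and $SO(n-1)$-invariant. The differences $R-R_0$ and $\ell-\ell_0$ tend to zero uniformly on this set.
\end{prop}
\begin{proof}
Put $t=\sqrt\vr$, $t_*=\sqrt{\vr_*}<1$, $U=R-R_0$ and $V=\ell-\ell_0$. Since $\det B$ has degree at most two in $D\ell=DV$, the product $\vr\det B$ is polynomial in $t$ and $tDV$. So the second equation of \eqref{fuchs} takes the form
\begin{equation}\label{Neq}
\tfrac12\,tV_t-(n+1)\mu V=\cF(t;\,V,\,tDV,\,U,\,DU,\,D^2U)\,.
\end{equation}
Here $\cF(t;\cdot)$ is holomorphic in a fixed neighbourhood of the origin and is bounded uniformly in $t\in(0,t_*]$. By \eqref{mu} and \eqref{modelvalues},
\begin{equation}\label{vanish}
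\cF(t;0)=0\,,\qquad \partial_V\cF(t;0)=0\,.
\end{equation}

We take the left-hand side $N$ of \eqref{Neq} as the unknown. If $U_*,V_*$ are the values at $t_*$, then
\begin{equation}\label{UV}
\begin{split}
V(t)&=H(t,t_*)V_*-2\int_t^{t_*}H(t,\tau)N(\tau)\,\frac{d\tau}\tau\,,\\
U(t)&=U_*+2\int_t^{t_*}\tau\,W_0\,(e^V-1)\,d\tau\,,
\end{split}
\end{equation}
where, since $\mu>1$,
$$
H(t,\tau)=\exp\Big(-2(n+1)\int_t^\tau\mu\,\frac{d\tau'}{\tau'}\Big)\leq(t/\tau)^{2n+2}\,.
$$

Let $A\geq1$ be a constant, to be chosen below. Put $S=S_0+At_*$ and
$$
d(t,\gamma)=S-|\gamma|-A(t_*-t)\,.
$$
Let $\cA$ be the Banach space of continuous functions on $\{0<t\leq t_*,\ d>0\}$ which are holomorphic in $\gamma$ and have finite norm
$$
\|f\|=\sup\,e^{-A(t_*-t)}\big(|f|+d^{1/2}\max_j|D_jf|\big)\,.
$$
Multiplication is continuous in $\cA$. For a continuous kernel with $|c(t,\tau)|\leq1$ we write $If(t)=\int_t^{t_*}c(t,\tau)f(\tau)\,d\tau$. We claim that
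\begin{equation}\label{bounds}
\Big\|2\int_t^{t_*}Hf\,\frac{d\tau}{\tau}\Big\|\leq\frac{\|f\|}{n+1}\,,\qquad
\|If\|\leq\frac{\|f\|}{A}\,,\qquad\|ID_jf\|\leq\frac{8\|f\|}{A}\,.
\end{equation}
The first two bounds are immediate, because $d(\tau,\gamma)=d(t,\gamma)+A(\tau-t)\geq d(t,\gamma)$. For the third let $\|f\|=1$. The Cauchy inequality on a disc of radius $d/2$ gives
$$
|D_lD_jf|\leq2\sqrt2\,d^{-3/2}e^{A(t_*-t)}\,.
$$
So the two terms in the norm of $ID_jf$ are at most
$$
\int_0^\infty e^{-A\tau}(A\tau)^{-1/2}d\tau=\frac{\sqrt\pi}{A}\,,\qquad
2\sqrt2\,d^{1/2}\int_0^\infty(d+A\tau)^{-3/2}d\tau=\frac{4\sqrt2}{A}\,.
$$
This proves \eqref{bounds}.

We let $U_*,V_*$ vary in the space of bounded holomorphic functions on $|\gamma|<S+1$. Differentiating \eqref{UV}, we get
\begin{align*}
tDV&=tH(t,t_*)DV_*-2\int_t^{t_*}\frac t\tau\,H(t,\tau)\,DN\,d\tau\,,\\
DU&=DU_*+2\int_t^{t_*}W_0\,e^V(\tau DV)\,d\tau\,,\\
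D^2U&=D^2U_*+2\int_t^{t_*}W_0\,D\big(e^V(\tau DV)\big)\,d\tau\,.
\end{align*}
By \eqref{bounds}, all the arguments of $\cF$ are holomorphic functions of $(N,U_*,V_*)$ with values in $\cA$, and they vanish at the origin. Except for $V$, their differentials with respect to $N$ at the origin have norm at most $C/A$, with $C$ independent of $A$. By \eqref{vanish}, the same bound holds for the differential of the right-hand side of \eqref{Neq}.

We fix $A$ so large that this norm is at most $\frac12$. This fixes $S$. By the implicit function theorem, for small $(U_*,V_*)$ the equation $N=\cF$ has a unique small solution, which tends to zero with $(U_*,V_*)$. The data coming from $F_r$ tend to zero on $|\gamma|<S+1$, so this applies for small $r$. The solution is a limit of iterations, which preserve reality and $SO(n-1)$-invariance.

For $\vr>0$, the system \eqref{fuchs} is an analytic second order equation for $R$ which is solved for $R_{\vr\vr}$. The Cauchy problem for such an equation has at most one solution which is holomorphic in $\gamma$ and of class $C^2$ in $\vr$, see \cite{Ni}, \cite{Nis}. So near each positive value of $\vr$ our solution is the one given by the Cauchy-Kovalevskaya theorem. Hence it is real analytic, and near $\vr_*$ it comes from $F_r$.
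\end{proof}

\subsection{Derivatives up to order three.}
The solution need not be smooth at $\vr=0$. However, the exponent $n+1$ in \eqref{Neq} is greater than two, and this gives the regularity needed in Lemma \ref{poly}.

\begin{lemma}\label{C3}
On the real set $0<\vr\leq\vr_*$, $|x|\leq1$, $\theta\in S^{n-1}$, the derivatives of $R_0$ of order at most three are bounded, and those of $R-R_0$ tend to zero uniformly.
\end{lemma}
\begin{proof}
We take $S_0$ so large that this set lies in $|\gamma|<S_0-1$. Any uniform estimate then extends to all derivatives in $\gamma$ by the Cauchy inequalities, on a slightly smaller domain. So it is enough to estimate $\ell^{(j)}=\partial_\vr^j\ell$ for $j=1,2$.

Let $c=(n+1)e^{(n+1)\ell}/\Lambda$. Differentiating \eqref{fuchs} in $\vr$ and substituting $R_\vr=-e^\ell$, we obtain
\begin{equation}\label{higher}
\vr\,\partial_\vr\ell^{(j)}-(c-j)\,\ell^{(j)}=f_j\,,\qquad j=1,2\,.
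\end{equation}
In $f_1$ the function $\ell^{(1)}$ occurs only through $\vr\ell^{(1)}$ and $D(\vr\ell^{(1)})$, which we eliminate by \eqref{fuchs}. Thus $f_1$ is a fixed analytic expression in $\vr$, $R$, $\ell$ and finitely many of their $D$-derivatives, regular at $\vr=0$. It follows that $f_2$ is such an expression in $\vr$, $R$, $\ell$ and $\ell^{(1)}$.

The function $c$ tends uniformly to $(n+1)\mu>3$, so $\mathrm{Re}\,(c-j)\geq\frac12$ for small $r$. Integrating from $\vr_*$ towards $0$, we see that a solution of $\vr\,\phi_\vr-(c-j)\phi=f$ satisfies
$$
\sup|\phi|\leq|\phi(\vr_*)|+2\sup|f|\,.
$$
For $j=1$, we apply this first to the model and then to the difference of \eqref{higher} and its model version. It shows that $\ell_0^{(1)}$ is bounded and that $\ell^{(1)}-\ell_0^{(1)}\to0$. We then repeat the argument for $j=2$.
\end{proof}

Since $W$ is bounded below, we can invert $s=R(\vr,x,\theta)$. The derivatives of $\vr(x,y)$ of order at most three are continuous expressions in $\theta$, $1/R$, $1/W$ and the derivatives of $R$ of order at most three. Together with Proposition \ref{inner}, this gives the following

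\begin{cor}\label{local}
For small $r$, in every rescaled chart, $e^{-F_r}$ continues to a positive real analytic solution $\vr$ of \eqref{J} on the domain
$$
\{(x,x+s\theta)\,\,\vert\,\,|x|<1,\ \theta\in S^{n-1},\ 0\leq s<R(0,x,\theta)\}\,,
$$
where $R(0,x,\theta)\to a$ uniformly. The function $\vr$ tends to zero as $s\to R(0,x,\theta)$, uniformly in $x$ and $\theta$. The $3$-jets of $e^{-F_0}$ form a bounded set, and the distance of the $3$-jets of $\vr$ from this set tends to zero uniformly.
\end{cor}

\section{Complete para-K\"ahler Einstein metrics on cotangent bundles.}
\subsection{Gluing of the local solutions and the main theorem.}
We say that a positive function $\vr$ on an open set {\bf vanishes at the boundary} if the sets $\{\vr\geq c\}$, $c>0$, are compact.

\begin{lemma}\label{unique}
Let $\vr_1,\vr_2$ be positive real analytic functions on connected open subsets $\Omega_1,\Omega_2$ of an analytic manifold, both vanishing at the boundary. If they agree on a non-empty open set, then $\Omega_1=\Omega_2$ and $\vr_1=\vr_2$.
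\end{lemma}
\begin{proof}
The functions agree on a component $\Omega_0$ of $\Omega_1\cap\Omega_2$. If a sequence in $\Omega_0$ converges in $\Omega_1$, then $\vr_2$ has a positive lower bound on it, so the limit lies in $\Omega_2$. Thus $\Omega_0$ is open and closed in $\Omega_1$, and likewise in $\Omega_2$.
\end{proof}

\begin{thm}\label{precise}
Let $(Q,h)$ be a closed connected real analytic Riemannian manifold. For all small $r$ there are a connected neighbourhood $\Omega_r$ of the diagonal of $Q\times Q$ and a proper real analytic solution $F$ of \eqref{MA} on $\Omega_r$, for the volume density of $h_r$, with the following properties:
\begin{enumerate}
\item[i)] $\Omega_r$ and $F$ are invariant under the interchange of $x$ and $y$;
\item[ii)] $\Omega_r$ lies between the sets $\{\mathrm{dist}_h(x,y)<r(a\pm o(1))\}$;
\item[iii)] the map $(x,y)\mapsto d_xF\in T_x^*Q$ is a symplectomorphism of $\Omega_r$ onto $T^*Q$;
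\item[iv)] the para-K\"ahler Einstein metric with potential $F$ is geodesically complete.
\end{enumerate}
\end{thm}
\begin{proof}
Let $n\geq2$. For $x\in Q$, Corollary \ref{local} gives a connected neighbourhood $\Omega^x$ of $x$ and a continuation of $e^{-F_r(x,\cdot)}$ to $\Omega^x$ which vanishes at the boundary. By Lemma \ref{unique} these do not depend on the rescaled chart. So the local solutions define a real analytic solution $\vr$ of \eqref{J} on the open set $\Omega_r=\bigcup_x\{x\}\times\Omega^x$, and $\vr$ vanishes at the boundary. Hence $F=-\log\vr$ is proper, and ii) holds. Lemma \ref{unique}, applied to $\vr(x,y)$ and $\vr(y,x)$, gives i).

The map in iii) pulls $\omega_{st}=dx^i\wedge dp_i$ back to $\omega$. For fixed $x$, the map $y\mapsto d_xF=-\vr_x/\vr$ is a local diffeomorphism by \eqref{MA}. The entries of the matrix in \eqref{J} are bounded and its determinant is $1$, so $\vr+|\vr_x|$ has a positive lower bound. Therefore $|d_xF|\to\infty$ at the boundary of $\Omega^x$. The map $\Omega^x\to T_x^*Q$ is thus a covering, and hence a diffeomorphism.

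By Lemma \ref{poly} and Corollary \ref{local}, the values of $(\Gamma,P)$ in rescaled charts are bounded, and are uniformly close to values taken by the model. In these charts $h_r$ is $C^1$-close to the Euclidean metric. By Proposition \ref{model}, for small $r$ the hypotheses of Proposition \ref{criterion} hold with respect to $h_r$. This proves iv).

If $n=1$, then $(Q,h_r)$ is a long circle. We take $F=-\log\cos(x-y)$ on $|x-y|<a=\pi/2$. Then $\Gamma=0$ and $P=1$, and i)--iv) are immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $c\neq0$, the potential $cF$ gives the Einstein constant $-(n+1)/c$, and the map $(x,y)\mapsto c\,d_xF$ identifies its K\"ahler form with $\omega_{st}$. The leaves of $T^-$ go to the cotangent fibres. By symmetry, $T^+$ also defines a complete Lagrangian fibration over $Q$. This proves the existence statement. The last statement of the theorem follows from Lemma \ref{exact}.\smallskip

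To distinguish the structures, call two leaves of $T^-$ adjacent if some leaf of $T^+$ meets both. The leaves over $x_1$ and $x_2$ are adjacent exactly when $\Omega^{x_1}$ meets $\Omega^{x_2}$. Let $N_r(x_1,x_2)$ be the least number of steps in a chain of adjacent leaves joining them. By Theorem \ref{precise} ii),
\begin{equation}\label{recover}
2ar\,N_r(x_1,x_2)\to\mathrm{dist}_h(x_1,x_2)
\end{equation}
uniformly. The maximum of $N_r$ is a finite invariant of the para-K\"ahler structure, and it tends to infinity. So there are infinitely many isomorphism classes.\smallskip

Finally, let $n\geq2$. By \eqref{GammaP}, the tensor $\partial_{l'}\Gamma^k_{ij}$ is, up to sign, the difference between the curvature tensor and a tensor of constant para-holomorphic curvature. Let $\mathcal I$ be its scalar product with the mirror tensor, in which primed and unprimed indices are exchanged. This is a scalar invariant of $(g,K)$. For the model it is the squared norm, with respect to the positive definite metric $D^2F_0$, of
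$$
F_{ijlm}-F^{pq}F_{ijp}F_{lmq}-F_{il}F_{jm}-F_{im}F_{jl}\,,
$$
where $F=F_0$ and all derivatives are taken in $\xi$. At $\xi=0$ the second term vanishes. The first term is totally symmetric, while the sum of the last two is not. So $\mathcal I>0$ there.

On the other hand, $P$ is bounded. By \eqref{system} and \eqref{modelP}, so is $sb'\leq n\alpha(1-b)/k$ near $s=a$. Also $s(1-\beta^{-1})'=(\alpha+b)/\beta\leq2$. By \eqref{modelGamma} the components $\partial_{l'}\Gamma^k_{ij}$ are bounded. The eigenvalues of $D^2F_0$ lie between constant multiples of $\vr^{-1}$ and $\vr^{-2}$, so $\mathcal I=O(\vr)$ as $s\to a$. Thus $\mathcal I$ is not constant for the model.

By \eqref{fuchs} and Propositions \ref{inner} and \ref{cauchy}, our potentials tend to $F_0$ in $C^\infty$ on compact subsets of $\{|x-y|<a\}$. Hence $\mathcal I$ is not constant for small $r$, and the structure is not locally homogeneous.
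\end{proof}

\subsection{Examples.}
i) Let $Q$ be a real flag manifold of dimension at least two. Then $T^*Q$ carries the homogeneous Einstein structure of \cite{AMT}. By Theorem \ref{main} it also carries infinitely many complete Einstein structures which are not locally homogeneous and have the same symplectic form, vertical foliation and Einstein constant. So the uniqueness proved in \cite{AMT} for invariant structures does not extend to complete ones.\smallskip

\noindent ii) Every finitely presented group is the fundamental group of a closed $4$-manifold. Hence it is the fundamental group of a geodesically complete para-K\"ahler Einstein manifold of dimension $8$ with $\lambda\neq0$.\smallskip

\noindent iii) If $h$ is flat, then $w_r=0$, and $\Omega_r$ is the quotient of the model by a Bieberbach group. In general, by \eqref{recover}, the family of para-K\"ahler manifolds $\Omega_r$ determines the isometry class of $(Q,h)$. So the construction has an arbitrary analytic Riemannian metric as a parameter.

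\end{document}
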